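# A short proof of the rational-function corners theorem in finite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lim proved an asymptotic formula for the number of corners $(x_1,x_2)$, $(x_1+P(y),x_2)$, $(x_1,x_2+Q(y))$ in subsets of $\mathbb F_p^2$, where $P,Q$ are rational functions with $1,P,Q$ linearly independent. We give a proof of about two pages. It uses only Parseval's identity, Weil's bound in one variable and Bézout's inequality. It also improves the error term from $p^{-1/40960}$ to $p^{-1/14}$, with a constant that depends only on the degrees.

## 1. Introduction

The *degree* of a rational function is the larger of the degrees of its numerator and denominator in lowest terms. The symbol $\mathbb E$ denotes an average over $\mathbb F_p$ or a power of $\mathbb F_p$. Terms in which a rational function has a pole count as zero.

**Theorem 1.** *Let $p$ be prime. Let $P,Q\in\mathbb F_p(y)$ have degree at most $d$, and suppose that $1,P,Q$ are linearly independent over $\mathbb F_p$. Then for all $f_0,f_1,f_2:\mathbb F_p^2\to\mathbb C$ bounded by $1$,*

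$$
\begin{aligned}
&\mathbb E_{x_1,x_2,y}\,f_0(x_1,x_2)\,f_1(x_1+P(y),x_2)\,f_2(x_1,x_2+Q(y))\\
&\qquad=\mathbb E_{x_1,x_2}\Big(f_0(x_1,x_2)\,\mathbb E_a f_1(a,x_2)\,\mathbb E_b f_2(x_1,b)\Big)+O_d\big(p^{-1/14}\big).
\end{aligned}\tag{1}
$$

Lim's theorem [Lim, Theorem 1.1] is formula (1) for fixed $P,Q\in\mathbb Q(y)$ with $1,P,Q$ linearly independent over $\mathbb Q$, with error $O_{P,Q}(p^{-1/40960})$.

Theorem 1 contains it. Write $P=A/C$ and $Q=B/C$ with $A,B,C\in\mathbb Z[y]$. These three polynomials are linearly independent, so their coefficient matrix has a nonzero $3\times3$ minor. Theorem 1 applies for every prime not dividing that minor. The finitely many other primes are absorbed in the constant.

### Previous results

To my knowledge, Lim's is the only earlier proof that covers all such rational functions. It has three stages.

1. Repeated use of Cauchy–Schwarz bounds the count in terms of a directional Gowers norm and the number of points on a variety with ten equations in sixteen variables.
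2. An eight-step stratification bounds that number. It uses the Lang–Weil bound and a comparison of dimensions over $\mathbb C$ and $\overline{\mathbb F}_p$.
3. An inverse theorem and two rounds of degree lowering remove the Gowers norm.

More is known when $P$ and $Q$ are polynomials. Han, Lacey and Yang [HLY] obtained a saving of $p^{-1/8}$ when the degrees are distinct or both equal to two. Li, Shen, Truong and Wu [LSTW] extended this saving to all independent pairs of polynomials, using Katz–Laumon theory. Both papers rely on deep estimates for exponential sums in several variables, and for polynomials their exponent is better than ours. Kuca [Ku] and He and Shao [HS] treat longer polynomial patterns by PET induction and degree lowering.

### What is new

We start from the Fourier expansion of [HLY], which goes back to [BC, DLS]. It gives one bilinear form, with matrix $M_h$, for each frequency shift $h\in\mathbb F_p^2$. Two observations then finish the proof.

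* **Every single shift contributes $O(1/p)$.** This bound is used in [HLY, LSTW] for $h=0$, but it holds for all $h$. We can therefore discard any small set of shifts without knowing its structure, and the moment bound $\sum_h\|M_h\|^6\ll1$ is enough. Gowers norms, the inverse theorem and degree lowering are not needed.
* **The singular points in the moment bound are counted by a character sum.** They are the solutions of one equation in the group $\mathbb F_p^2\times\mathbb F_p^\times$. Their number is therefore the sixth moment of a one-variable sum. This replaces the whole stratification.

The idea of summing over $h$ to reach a point count, and splitting that count according to a Jacobian, comes from Hong and Lim [HL, Lim]. Lim's variety, built using an idea of Kavrut and Wu [KW], corresponds to the eighth moment of the matrices $M_h$. Lewko [Le] has used mixed one-variable character sums, in a different way, for the pattern $x,\ x+y,\ x+y^2$.

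## 2. Tools and notation

Write $e(u)=\exp(2\pi iu/p)$. We quote two classical facts.

**Weil's bound** ([We, Pe]; see [CP] for an elementary proof). *Let $F,G\in\mathbb F_p(y)$ with $0<\deg F<p$ and $G\ne0$. Let $\chi$ be any character of $\mathbb F_p^\times$, possibly trivial. Then*

$$\Big|\sum_y e(F(y))\,\chi(G(y))\Big|\le C(\deg F+\deg G)\sqrt p .$$

*Here $C$ is absolute, and the sum over $y\in\mathbb F_p$ omits the poles of $F$ and the zeros and poles of $G$.*

**Bézout's inequality** (see [Wo] for an elementary proof). *A system of $n$ polynomial equations of degree at most $k$ in $n$ variables has at most $k^n$ solutions in $\mathbb F_p^n$ at which its Jacobian determinant is nonzero.*

From now on, implied constants depend only on $d$. We may assume $p>2d$, since otherwise (1) is trivial.

For $\xi\in\mathbb F_p^2\setminus\{0\}$, the function $\xi_1P+\xi_2Q$ is nonconstant of degree at most $2d<p$. It is therefore not a function of $y^p$, so its derivative is nonzero. Hence $P'$ and $Q'$ are nonzero, and

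$$R=P'/Q'$$

is nonconstant, of degree at most $4d$.

Let $D$ be the set of $y\in\mathbb F_p$ at which $P$ and $Q$ have no pole and $P'(y)Q'(y)\neq0$. Then $|D|=p-O(1)$, and each of $P,Q,R$ takes any given value $O(1)$ times on $D$. Weil's bound gives

$$S(\xi,\chi):=\sum_{y\in D}e\big(\xi_1P(y)+\xi_2Q(y)\big)\chi(R(y))\ll\sqrt p\qquad(\xi\ne0,\ \text{all }\chi).\tag{2}$$

Put

$$K(a,b)=\frac1p\sum_{y\in D}e\big(aP(y)+bQ(y)\big).$$

Taking $\chi$ trivial in (2), we have

$$K(a,b)\ll p^{-1/2}\quad\text{for }(a,b)\neq(0,0),\qquad\text{while }K(0,0)=1+O(1/p).\tag{3}$$

For $h\in\mathbb F_p^2$, define the $p\times p$ matrix

$$M_h(a,b)=K(a,b)\,\overline{K(a+h_1,\,b-h_2)}\qquad(a,b\in\mathbb F_p),$$

and let $\|M_h\|$ be its operator norm on $\ell^2(\mathbb F_p)$.

The $\ell^1$ and $\ell^2$ norms use sums. For functions on $\mathbb F_p^2$ we write $\|f\|_2^2=\mathbb E_x|f(x)|^2$ and $\hat f(n)=\mathbb E_xf(x)e(-n\cdot x)$.

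## 3. A sixth moment

Define $\Psi:D^6\to\mathbb F_p^6$ by

$$
\begin{aligned}
\Psi(t)=\big(&P(t_1)-P(t_2),\ \ Q(t_3)-Q(t_2),\ \ P(t_3)-P(t_4),\\
&Q(t_5)-Q(t_4),\ \ P(t_5)-P(t_6),\ \ Q(t_1)-Q(t_6)\big).
\end{aligned}
$$

Let $L=\{w\in\mathbb F_p^6:\ w_1+w_3+w_5=w_2+w_4+w_6=0\}$, so that $|L|=p^4$. The condition $\Psi(t)\in L$ says that

$$\sum_{i=1}^6(-1)^iP(t_i)=\sum_{i=1}^6(-1)^iQ(t_i)=0.\tag{4}$$

**Lemma 2.** *The number $N$ of pairs $(s,t)\in D^6\times D^6$ with $\Psi(s)=\Psi(t)\in L$ is $O(p^4)$.*

*Proof.* Row $i$ of the Jacobian matrix of $\Psi$ is supported in columns $i$ and $i+1$ modulo $6$. Its determinant therefore has only two terms, and equals

$$\big(R(t_2)R(t_4)R(t_6)-R(t_1)R(t_3)R(t_5)\big)\prod_{i=1}^6Q'(t_i).$$

Call $t\in D^6$ *singular* if this vanishes, that is, if

$$R(t_1)R(t_3)R(t_5)=R(t_2)R(t_4)R(t_6).\tag{5}$$

*Pairs in which neither point is singular.* Fix $w\in L$ and clear denominators in the six equations $\Psi(t)=w$. The resulting polynomials have degree at most $2d$. At a solution in $D^6$, clearing denominators multiplies each row of the Jacobian matrix by a nonzero scalar. By Bézout's inequality, $\Psi^{-1}(w)$ contains at most $(2d)^6$ nonsingular points. Summing over $w\in L$ gives $O(p^4)$ pairs.

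*Pairs containing a singular point.* Let $Z$ be the number of $t\in D^6$ satisfying (4) and (5). By orthogonality of the characters of $\mathbb F_p^2\times\mathbb F_p^\times$,

$$Z=\frac1{p^2(p-1)}\sum_{\xi\in\mathbb F_p^2}\sum_\chi|S(\xi,\chi)|^6 .$$

The terms with $\xi\neq0$ contribute $O(p^3)$, by (2). The terms with $\xi=0$ contribute $p^{-2}$ times the number of solutions of (5) alone. That number is $O(p^5)$, because $t_1,\dots,t_5$ determine $R(t_6)$. Hence $Z\ll p^3$.

Every fibre of $\Psi$ has $O(p)$ points: once $t_1$ is chosen, the first five coordinates of $\Psi(t)$ leave $O(1)$ choices for $t_2,\dots,t_6$ in turn. So there are $O(pZ)=O(p^4)$ pairs containing a singular point. ∎

**Lemma 3.** $\displaystyle\sum_{h\in\mathbb F_p^2}\|M_h\|^6\ll1.$

*Proof.* For any matrix $M$ indexed by $\mathbb F_p\times\mathbb F_p$, the quantity $\|M\|^6$ is at most

$$\operatorname{tr}\big((M^*M)^3\big)=\sum_{z\in\mathbb F_p^6}M(z_1,z_6)\,\overline{M(z_1,z_2)}\,M(z_3,z_2)\,\overline{M(z_3,z_4)}\,M(z_5,z_4)\,\overline{M(z_5,z_6)}.$$

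Take $M=M_h$, and in the $i$-th factor substitute

$$M_h(a,b)=p^{-2}\sum_{s_i,t_i\in D}e\Big(a\big(P(s_i)-P(t_i)\big)+b\big(Q(s_i)-Q(t_i)\big)-h_1P(t_i)+h_2Q(t_i)\Big).$$

This gives

$$\sum_h\|M_h\|^6\le p^{-12}\sum_{s,t\in D^6}\ \sum_{z,h}e\Big(z\cdot\big(\Psi(s)-\Psi(t)\big)+\sum_{i=1}^6(-1)^i\big(h_1P(t_i)-h_2Q(t_i)\big)\Big).$$

The inner sum over $(z,h)\in\mathbb F_p^8$ equals $p^8$ if $\Psi(s)=\Psi(t)$ and (4) holds, and is zero otherwise. The right side is therefore $p^{-4}N$, which is $O(1)$ by Lemma 2. ∎

## 4. Proof of Theorem 1

For $f,g:\mathbb F_p^2\to\mathbb C$, put

$$T(f,g)(x)=\frac1p\sum_{y\in D}f(x_1+P(y),x_2)\,g(x_1,x_2+Q(y)).$$

By Fourier inversion,

$$T(f,g)(x)=\sum_{n,m\in\mathbb F_p^2}\hat f(n)\,\hat g(m)\,K(n_1,m_2)\,e\big((n+m)\cdot x\big).\tag{6}$$

Let $r(x)=\mathbb E_af_1(a,x_2)$ and $c(x)=\mathbb E_bf_2(x_1,b)$. The left side of (1) equals $\mathbb E_xf_0(x)T(f_1,f_2)(x)+O(1/p)$. By Cauchy–Schwarz, it suffices to prove

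$$\|T(f_1,f_2)-rc\|_2\ll p^{-1/14}.$$

**Step 1: the main term.** Write $f=f_1-r$ and $g=f_2$. Since $r$ does not depend on $x_1$,

$$T(f_1,f_2)-rc=T(f,g)+r\cdot\big(T(1,g)-c\big).$$

The Fourier coefficients of $T(1,g)-c$ are $\hat g(m)\big(K(0,m_2)-1_{m_2=0}\big)$. By (3) and Parseval, this function has norm $O(p^{-1/2})$. As $|r|\le1$, it remains to show that

$$\|T(f,g)\|_2^2\ll p^{-1/7}.\tag{7}$$

Note that $|f|\le2$, that $|g|\le 1$, and that $\hat f(n)=0$ whenever $n_1=0$.

**Step 2: expanding the square.** Take the squared modulus of (6) and average over $x$. The surviving terms pair $(n,m)$ with $(n+h,m-h)$ for some $h\in\mathbb F_p^2$. Thus

$$\|T(f,g)\|_2^2=\sum_hI_h,\qquad I_h=\sum_{a,b}u_h(a)\,M_h(a,b)\,v_h(b),$$

where

$$
\begin{aligned}
u_h(a)&=\sum_{n:\,n_1=a}\hat f(n)\,\overline{\hat f(n+h)}=\mathbb E_{x,k}\,f(x_1+k,x_2)\,\overline{f(x)}\,e(h\cdot x-ak),\\
v_h(b)&=\sum_{m:\,m_2=b}\hat g(m)\,\overline{\hat g(m-h)}=\mathbb E_{x,k}\,g(x_1,x_2+k)\,\overline{g(x)}\,e(-h\cdot x-bk).
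\end{aligned}
$$

Here $x\in\mathbb F_p^2$ and $k\in\mathbb F_p$. The second expression in each line follows by inserting the definition of the Fourier transform and summing over $n_2$ or $m_1$.

Applying Cauchy–Schwarz and Parseval to the first expressions gives, for every $h$,

$$\|u_h\|_{\ell^1}\le\|f\|_2^2\le4,\qquad\|v_h\|_{\ell^1}\le\|g\|_2^2\le1.\tag{8}$$

The second expressions are the Fourier coefficients of bounded functions of $(x,k)\in\mathbb F_p^3$. Parseval on $\mathbb F_p^3$ gives

$$\sum_h\|u_h\|_{\ell^2}^2\le16,\qquad\sum_h\|v_h\|_{\ell^2}^2\le1.\tag{9}$$

**Step 3: good and bad shifts.** Call $h$ *good* if $\|M_h\|\le p^{-1/7}$, and *bad* otherwise. By Cauchy–Schwarz and (9),

$$\sum_{h\text{ good}}|I_h|\le p^{-1/7}\sum_h\|u_h\|_{\ell^2}\|v_h\|_{\ell^2}\ll p^{-1/7}.$$

Now let $h$ be arbitrary. If $a=0$ or $a+h_1=0$, then $u_h(a)=0$, because $\hat f$ vanishes on the line $n_1=0$. For every other $a$ and every $b$, (3) gives $M_h(a,b)\ll1/p$. So (8) yields

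$$I_h\ll1/p.$$

By Lemma 3 there are only $O(p^{6/7})$ bad shifts. Hence

$$\sum_{h\text{ bad}}|I_h|\ll p^{6/7}\cdot p^{-1}=p^{-1/7}.$$

This proves (7), and with it Theorem 1. ∎

## 5. Corners in dense sets

Lim deduces the following statement for densities $\delta\gg p^{-1/122880}$. The same standard deduction now gives a wider range.

**Corollary 4.** *Let $P,Q$ be as in Theorem 1. Let $A\subset\mathbb F_p^2$ have density $\delta\ge C_d\,p^{-1/42}$, where $C_d$ is sufficiently large. Then there are at least $\frac12\delta^3p^3$ triples $(x_1,x_2,y)$ for which $(x_1,x_2)$, $(x_1+P(y),x_2)$ and $(x_1,x_2+Q(y))$ are three distinct points of $A$.*

*Proof.* Take $f_0=f_1=f_2=1_A$, with $r$ and $c$ as in Section 4. Both $r$ and $c$ are positive on $A$. Reading the quotients as zero off $A$, we have $\mathbb E(1_A/r)\le1$ and $\mathbb E(1_A/c)\le1$. Hölder's inequality then gives

$$\delta^3\le\mathbb E(1_A\,rc)\;\mathbb E(1_A/r)\;\mathbb E(1_A/c)\le\mathbb E(1_A\,rc).$$

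So the main term in (1) is at least $\delta^3$. The values of $y$ with $P(y)Q(y)=0$ contribute $O(1/p)$ to the left side of (1). For large $C_d$, this contribution and the error term together are at most $\delta^3/2$. ∎
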